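\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Real lines and the Fano surface]{Real Lines and the Second Homotopy Group of the Fano Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Collino's theorem that $\pi_2(F)$ is not a torsion group, where $F$ is the Fano surface of a smooth cubic threefold. A small real perturbation of the determinant of traceless symmetric $3\times 3$ matrices yields a totally real $\RP^2$ in $F$. Its preimage in the universal cover provides a homology class with nonzero self-intersection.
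\end{abstract}

\maketitle

\section{Introduction}

The lines on a smooth complex cubic threefold $X\subset \mathbb P^4$ form a smooth connected surface $F=F(X)$, the Fano surface \cite{CG}. Answering a question of Pirola, Collino proved in \cite{Co} that $\pi_2(F)$ is not a torsion group, so that $F$ is not a $K(\pi,1)$. We give a short proof of this theorem which uses only linear algebra and basic topology. Combined with the classical equality $b_1(F)=10$, it also shows that $\pi_2(F)$ has infinite rank.

The proof in \cite{Co} lets $X$ degenerate to the Segre cubic. It requires a semistable model with $21$ components, two machine computations, the Clemens--Schmid sequence and the cohomology of the intermediate Jacobian. The theorem can also be deduced from Collino's earlier determination of $\pi_1(F)$ in \cite{CoLNM}, see Remark \ref{other}, but that result rests in turn on the global study of a degeneration. Our proof needs no Hodge theory and no information on the fundamental group or the homology of $F$.

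We write down a singular real cubic with a family of real lines, parametrized by $\RP^2$, which avoid its singular points. By transversality the family persists on nearby smooth real cubics, so $F$ contains a totally real $\RP^2$. A component of its preimage in the universal cover is a sphere or a projective plane. In the first case it has self-intersection $-2$, and in the second case it is the reduction mod $2$ of an integral class of odd self-intersection. Either way one obtains an element of infinite order in $\pi_2(F)$.

The ingredients have earlier sources. The singular cubic is the chordal cubic, which Collino used for the study of $F$ in \cite{CoLNM}, taken here in the real form known as Cartan's isoparametric cubic. The idea of carrying a piece of a singular Fano variety into a smooth one is also that of \cite{Co}. The existence of real Fano surfaces with a component $\RP^2$ is part of Krasnov's classification \cite{Kr}, see also \cite[\S 4.5]{FK}; we prove it directly and do not use the classification. The self-intersection formulas of Section \ref{facts} are classical. What appears to be new is the use of this real component to detect $\pi_2(F)$.

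\section{A real projective plane in the Fano surface}

\subsection{Lines which avoid the singular points}

Let $G=G(1,4)$ be the Grassmannian of lines in $\mathbb P^4$, of dimension $6$, and let $U$ be its tautological bundle of rank $2$. By restriction to lines, a cubic form $f$ defines a section $s_f$ of the rank $4$ bundle $\operatorname{Sym}^3U^*$. The zero set of $s_f$ is the variety $F(X)$ of lines on $X=\{f=0\}$. We recall a standard fact, with its proof.

\begin{proposition}\label{transverse}
If a line $\ell\subset X$ contains no singular point of $X$, then $s_f$ vanishes transversally at $\ell$.
\end{proposition}

\begin{proof}
Choose coordinates so that $\ell=\{x_2=x_3=x_4=0\}$. The nearby lines are given by $x_j=a_j(x_0,x_1)$ for $j=2,3,4$, where the $a_j$ are linear forms. In this chart $s_f$ is the binary cubic $f(x_0,x_1,a_2,a_3,a_4)$, and its differential at $\ell$ is
\[
(a_2,a_3,a_4)\longmapsto a_2q_2+a_3q_3+a_4q_4,\qquad q_j=\frac{\partial f}{\partial x_j}\Big|_{\ell}.
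\]
The derivatives $\partial f/\partial x_0$ and $\partial f/\partial x_1$ vanish on $\ell$, so the binary quadrics $q_2,q_3,q_4$ have no common zero on $\ell$. Hence their span contains two coprime quadrics $q,q'$. The map $(a,a')\mapsto aq+a'q'$, from pairs of linear forms to binary cubics, is then injective. Both spaces have dimension $4$, so this map is onto, and so is the differential.
\end{proof}

In particular the family of Fano surfaces is a proper submersion over the space of smooth cubic forms. This space is connected, being the complement of the discriminant hypersurface in a complex vector space. By Ehresmann's fibration theorem, \emph{the Fano surfaces of all smooth cubic threefolds are diffeomorphic}.

\subsection{The chordal cubic and its real lines}

Let $V\simeq\C^5$ be the space of complex symmetric $3\times3$ matrices of trace zero, with the real structure given by the real matrices. Put
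\[
X_0=\{\det=0\}\subset \mathbb P(V)=\mathbb P^4 .
\]
A complex line in $\mathbb P(V)$ is called real if it is invariant under conjugation. The real lines form a compact real manifold $G(\R)\subset G$ of dimension $6$. For a nonzero column vector $v\in\R^3$ define
\[
\ell_v=\mathbb P\,\{\,vw^T+wv^T \;:\; w\in\C^3,\ v^Tw=0\,\}.
\]

\begin{proposition}\label{lines}
Each $\ell_v$ is a real line on $X_0$, and $X_0$ is nonsingular at all the complex points of $\ell_v$. These lines form a subset $R_0\subset G(\R)$ homeomorphic to $\RP^2$.
\end{proposition}

\begin{proof}
Let $w\ne0$ with $v^Tw=0$, and put $A=vw^T+wv^T$. The matrix $A$ is symmetric and $\tr A=2v^Tw=0$. Since $v$ is real we have $v^Tv\neq0$, so $v$ and $w$ are linearly independent. Therefore $A$ has rank exactly $2$, with image $\langle v,w\rangle$. Thus $\ell_v$ is a line contained in $X_0$, and it is clearly real.

The differential of $\det$ at $A$ is $B\mapsto\tr(\adj(A)B)$, where the adjugate matrix $\adj(A)$ is symmetric of rank $1$. The only symmetric matrices orthogonal to $V$ for the trace form are the scalar ones, which have rank $0$ or $3$. So the differential does not vanish on $V$, and $[A]$ is a nonsingular point of $X_0$.

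Finally, $\C v$ is the intersection of the images of the matrices of $\ell_v$. Hence the continuous map $\RP^2\to G(\R)$, $[v]\mapsto\ell_v$, is injective, and by compactness it is a homeomorphism onto its image.
\end{proof}

\subsection{A real smoothing}

Let $g$ be the Fermat cubic in some real coordinates on $V$, and let $X_t$ be the cubic defined by $f_t=\det+tg$. The discriminant of $f_t$ is a polynomial in $t$. It is not identically zero, because $t^{-1}f_t\to g$ as $t\to\infty$. So $X_t$ is smooth for all small $t\ne0$.

\begin{proposition}\label{component}
For small real $t\neq0$, the real locus $F(X_t)\cap G(\R)$ has a connected component homeomorphic to $\RP^2$.
\end{proposition}

\begin{proof}
For real $t$, the section $s_{f_t}$ restricts on $G(\R)$ to a section $\sigma_t$ of the real rank $4$ bundle of real binary cubics. Its zero set is $Z_t=F(X_t)\cap G(\R)$. At a point of $R_0$ the differential of $\sigma_0$ is onto, because its complexification is onto by Propositions \ref{transverse} and \ref{lines}. Thus $Z_0$ is a smooth real surface near $R_0$, and $R_0$ is open in $Z_0$ by invariance of domain. The sets $R_0$ and $Z_0\setminus R_0$ are therefore compact and disjoint, so $R_0$ has an open neighbourhood $\Omega\subset G(\R)$ with $\overline\Omega\cap Z_0=R_0$.

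The section $\sigma_0$ has no zero on $\overline\Omega\setminus\Omega$ and has only transverse zeros in $\Omega$. Since $\overline\Omega$ is compact, the same holds for $\sigma_t$ when $t$ lies in a small open interval $I$ around $0$. The projection
\[
\{(\ell,t)\in\Omega\times I:\ \sigma_t(\ell)=0\}\longrightarrow I
\]
is then a proper submersion. By Ehresmann's theorem its fibres $Z_t\cap\Omega$ are diffeomorphic to $R_0$. Each of them is connected, compact and open in $Z_t$, hence is a component of $Z_t$.
\end{proof}

\section{Some facts on totally real surfaces}\label{facts}

Let $M$ be a smooth complex surface, not necessarily compact. As on any oriented $4$-manifold, intersection of compact cycles defines bilinear forms on $H_2(M,\Z)$ and $H_2(M,\Z/2)$, with values in $\Z$ and $\Z/2$. They are compatible with reduction mod $2$.

A smoothly embedded real surface $\Sigma\subset M$ is \emph{totally real} if $T_xM=T_x\Sigma\oplus i\,T_x\Sigma$ for all $x\in\Sigma$. If $M$ is defined over $\R$, then every component of its real locus is totally real: at a real point, the tangent space of $M$ is the complexification of the tangent space of the real locus.

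Suppose that $\Sigma$ is totally real, compact and without boundary. Multiplication by $i$ identifies its tangent bundle with its normal bundle. The self-intersection of $\Sigma$ counts the zeros of a generic normal field, and hence those of a generic tangent field. The Poincar\'e--Hopf theorem gives, for the mod $2$ fundamental class,
\begin{equation}\label{modtwo}
[\Sigma]_2\cdot[\Sigma]_2=\chi(\Sigma) \bmod 2 .
\end{equation}
When $\Sigma$ is oriented it gives, for the integral class,
\begin{equation}\label{integral}
[\Sigma]\cdot[\Sigma]=-\chi(\Sigma).
\end{equation}
The sign appears because, for a basis $e_1,e_2$ of $T_x\Sigma$, the basis $e_1,e_2,ie_1,ie_2$ of $T_xM$ is negatively oriented.

\section{On the second homotopy group}

\subsection{The universal cover}

\begin{proposition}\label{cover}
If a connected smooth complex surface $M$ contains a totally real surface $R$ homeomorphic to $\RP^2$, then $\pi_2(M)$ has an element of infinite order.
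\end{proposition}

\begin{proof}
Let $p:\widetilde M\to M$ be the universal cover, with the induced complex structure. By the Hurewicz theorem $\pi_2(M)\simeq H_2(\widetilde M,\Z)$. A torsion class has self-intersection zero, so it is enough to find $\alpha\in H_2(\widetilde M,\Z)$ with $\alpha\cdot\alpha\ne0$.

Let $\Sigma$ be a component of $p^{-1}(R)$. It is totally real and is a connected covering of $\RP^2$, so there are two cases.
\begin{enumerate}
\item $\Sigma$ is a sphere. Take $\alpha=[\Sigma]$. Then $\alpha\cdot\alpha=-2$ by \eqref{integral}.
\item $\Sigma$ is a projective plane. Since $H_1(\widetilde M,\Z)=0$, the universal coefficient theorem shows that $H_2(\widetilde M,\Z)\to H_2(\widetilde M,\Z/2)$ is onto. Take for $\alpha$ an integral class which reduces to $[\Sigma]_2$. Then $\alpha\cdot\alpha$ is odd by \eqref{modtwo}. \qedhere
\end{enumerate}
\end{proof}

\subsection{The Fano surface}

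\begin{theorem}[Collino]\label{main}
Let $F$ be the Fano surface of a smooth complex cubic threefold. Then $\pi_2(F)$ is not a torsion group. In particular $F$ is not a $K(\pi,1)$.
\end{theorem}

\begin{proof}
All Fano surfaces of smooth cubics are diffeomorphic, so we may take $F=F(X_t)$ with $t$ real, small and nonzero. By Proposition \ref{component} its real locus has a component $R$ homeomorphic to $\RP^2$. This component is totally real, and Proposition \ref{cover} applies.
\end{proof}

The following remarks use known results on $F$ which were not needed for the theorem.

\begin{remark}
\emph{The group $\pi_2(F)$ has infinite rank.} Indeed $b_1(F)=10$ by \cite{CG}, so $\pi_1(F)$ is infinite. Each component of $p^{-1}(R)$ covers $R$ with degree at most $2$, so there are infinitely many components. They are disjoint and, the covering being regular, homeomorphic to one another. Attach a class $\alpha$ to each as in Proposition \ref{cover}. The intersection matrix of any $k$ of these classes is either $-2I_k$ or congruent to $I_k$ mod $2$. Its determinant is nonzero, so the classes are linearly independent.
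\end{remark}

\begin{remark}
\emph{For $F$ it is case \textup{(1)} which occurs.} The Albanese map induces an injection $H_2(F,\Q)\to H_2(\operatorname{Alb}F,\Q)$, see \cite{CG} or \cite[Proposition 2]{Be}. Since a torus has trivial $\pi_2$, every spherical class in $H_2(F,\Z)$ is torsion. In case (2) the spherical class $p_*\alpha$ would reduce to $[R]_2$ and so have odd self-intersection, which is impossible. Consequently the double covering $S^2\to R\subset F$ is itself an element of infinite order in $\pi_2(F)$, and $\pi_1(R)=\Z/2$ injects into $\pi_1(F)$.
\end{remark}

\begin{remark}\label{other}
By \cite{CoLNM}, with the correction indicated in \cite[Remark 4.1]{Co}, the group $\pi_1(F)$ is a central extension of $\Z^{10}$ by $\Z/2$. This deeper result also implies Theorem \ref{main}. If $\pi_2(F)\otimes\Q$ were zero, the spectral sequence of the universal cover would give a surjection of $H_3(F,\Q)\simeq\Q^{10}$ onto $H_3(\pi_1(F),\Q)\simeq\bigwedge^3\Q^{10}$, which has dimension $120$.
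\end{remark}

\begin{thebibliography}{9}

\bibitem{Be} A. Beauville, \emph{On the second lower quotient of the fundamental group}, arXiv:1304.5588.

\bibitem{CG} C. H. Clemens and P. A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem{CoLNM} A. Collino, \emph{The fundamental group of the Fano surface I, II}, in: Algebraic Threefolds (Varenna, 1981), Lecture Notes in Math. \textbf{947}, Springer, 1982, 209--220.

\bibitem{Co} A. Collino, \emph{Remarks on the topology of the Fano surface}, arXiv:1211.2621.

\bibitem{FK} S. Finashin and V. Kharlamov, \emph{Deformation classification of real non-singular cubic threefolds with a marked line}, arXiv:1803.00535.

\bibitem{Kr} V. A. Krasnov, \emph{The topological classification of Fano surfaces of real three-dimensional cubics}, Izv. Math. \textbf{71} (2007), no.~5, 863--894.

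\end{thebibliography}
\end{document}
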